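\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tW}{\widetilde W}
\newcommand{\oR}{\overline R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[K-stability of blow-ups of $\PP^n$]{On K-stability of $\PP^n$ blown up along a $(2,3)$ complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

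\begin{document}

\begin{abstract}
We show that the blow-up of $\PP^n$ along a smooth $(2,3)$ complete intersection is K-stable for all $n\geq3$, and that the K-moduli space of these varieties is a GIT quotient. For $n=3$ we compute the stability threshold of each smooth member. Its minimum is $77/71$.
\end{abstract}

\maketitle

\section{Introduction}

By the Yau--Tian--Donaldson correspondence, a Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable. For threefolds this condition has been examined family by family, largely by the method of Abban and Zhuang \cite{AZ}. Family 2.15 consists of the blow-ups $X$ of $\PP^3$ along the intersection of a quadric and a cubic. Its general member is K-stable by \cite[Proposition~4.33]{Book}. Duarte Guerreiro, Giovenzana and Viswanathan \cite{DGV} proved that all smooth members are, with $\delta(X)\geq132/131$. Liu and Zhao \cite{LZ} included the singular members. Using moduli of K3 surfaces, they identified the K-moduli space with the GIT quotient of slope $22/51$ from \cite{CMJL}. We extend the K-stability theorem and the moduli theorem to all dimensions. Put
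\[
r=\Big(\frac{n-2}{n-1}\Big)^n,\qquad t_n=\frac{2\big(n-1-(2n-1)r\big)}{3\big(2+(n-2)r\big)},
\]
so that $t_3=22/51$ and $t_4=131/291$. GIT stability of slope $t$ is recalled in Section~\ref{ss:git}.

\begin{theorem}[Main Theorem. See Theorems~\ref{thm:moduli} and~\ref{thm:smooth}]\label{thm:A}
Let $n\geq4$, let $Z\subset\PP^n$ be a complete intersection of a quadric and a cubic, and let $X=\Bl_Z\PP^n$.
\begin{enumerate}
\item If $Z$ is smooth, then $X$ is K-stable.
\item In general, $X$ is a K-semistable (K-polystable, K-stable) Fano variety if and only if $Z$ is GIT semistable (polystable, stable) of slope $t_n$. The GIT quotient is a connected component of the K-moduli space.
\end{enumerate}
\end{theorem}

The cubic cannot be replaced by a hypersurface of higher degree, by \cite[Lemma~9.9]{Fuj}. In dimension three we replace the estimate of \cite{DGV} by the exact value.

\begin{theorem}[See Theorem~\ref{thm:delta}]\label{thm:B}
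Let $X=\Bl_Z\PP^3$ be a smooth member of family 2.15 and let $Q$ be the quadric containing $Z$. Let $c\in\{2,3\}$ be the highest order of contact of $Z$ with a line of $Q$. Then $\delta(X)$ is given by
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc}
 & c=2 & c=3\\ \hline
Q\text{ smooth} & 32/27 & 20/17\\
Q\text{ a cone} & 11/10 & 77/71
\end{array}
\]
\end{theorem}

The main new ingredient is Proposition~\ref{prop:key}. It bounds the $\beta$-invariant on $X$ from below by a convex combination of $\beta$-invariants on $\PP^n$ and on a pair $(Q,\eps Z)$. For $n=3$, such pairs were compared with GIT in \cite{ADL}. For $n\geq4$ we show that a degeneration of a quadric with large stability threshold is again a quadric. Here we use the strategy of slope inequalities and varieties of minimal degree that has been applied to K-polystable limits of cubics. See K.~Liu and H.~Xu \cite[Chapter~2]{LX}, who also describe the closely related work of Kong--Shen--Zhao--Zhao and Pan--Wu. Our degenerations need not be K-semistable, and quadrics of dimension three and four require further arguments.

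\subsection*{Structure of the paper}
Section~\ref{s:prelim} collects the results we quote. Theorem~\ref{thm:A} is proved in Section~\ref{s:main}. Theorem~\ref{thm:B} is proved in Section~\ref{s:delta}, where the cases depend on the centre of a minimizing valuation.

\section{Stability thresholds}\label{s:prelim}

We work over $\CC$. Fano varieties and log Fano pairs are klt. Our general reference is \cite{Xu}.

\begin{definition}
Let $(Y,\Delta)$ be a projective klt pair of dimension $m$ and $L$ an ample $\QQ$-divisor. For a prime divisor $F$ over $Y$, with log discrepancy $A_{Y,\Delta}(F)$, put
\[
S(L;F)=\frac1{L^m}\int_0^\infty\vol(L-uF)\,du,\qquad
\delta(Y,\Delta;L)=\inf_F\frac{A_{Y,\Delta}(F)}{S(L;F)}.
\]
If $L=-(K_Y+\Delta)$ we write $S_{Y,\Delta}$ and $\delta(Y,\Delta)$, and we set $\beta_{Y,\Delta}=A_{Y,\Delta}-S_{Y,\Delta}$.
\end{definition}

These functions extend by homogeneity to divisorial valuations. A log Fano pair is K-semistable if and only if $\delta\geq1$, and K-stable if and only if $\delta>1$. A special test configuration is determined by its valuation. A K-semistable pair is K-polystable if and only if it is isomorphic to the central fibre of each special test configuration with $\beta=0$. For $0\leq D\sim_\QQ L$ we have
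\begin{equation}\label{eq:ST}
\ord_F(D)\leq(m+1)S(L;F).
\end{equation}

\begin{theorem}[\cite{LXZ,BLZ}]\label{thm:opt}
Let $(Y,\Delta)$ be a log Fano pair of dimension $m$ with $\delta(Y,\Delta)<\frac{m+1}m$. Then some divisorial valuation computes $\delta(Y,\Delta)$, and any such valuation $v$ is an lc place of a $\QQ$-complement. If $\delta(Y,\Delta)\leq1$, then $v$ induces a special test configuration whose central fibre satisfies $\delta(Y_0,\Delta_0)=\delta(Y,\Delta)$.
\end{theorem}

For a divisorial lc place of a $\QQ$-complement, both the sequence of valuation ideals and the induced filtration of the section ring are finitely generated, by \cite{BCHM}.

\begin{theorem}[Druel--Guenancia--P\u aun]\label{thm:slope}
Let $Y$ be a Fano variety of dimension $m$ and $\mathcal G$ a torsion-free quotient of $T_Y$ of rank $k$. Then
\[
c_1(\mathcal G)\cdot(-K_Y)^{m-1}\geq\min\{1,\delta(Y)\}\,\frac km\,(-K_Y)^m.
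\]
\end{theorem}

\begin{proof}
We explain how to read this off from the literature. By \cite[Theorem~C]{BL}, there are numbers $1-\gamma<1$ arbitrarily close to $\min\{1,\delta(Y)\}$ and divisors $D\sim_\QQ-K_Y$ such that $(Y,\gamma D)$ is uniformly K-stable. The Ding functional of this pair is coercive \cite{LTW}. Replacing $D$ by a K\"ahler form $\omega_Y\in c_1(Y)$ only increases the functional, up to a constant. Hence the variational method of \cite{BBEGZ} gives a twisted K\"ahler--Einstein metric, $\operatorname{Ric}\omega=(1-\gamma)\omega+\gamma\omega_Y$.

From such a metric, for a fixed $\gamma$, it is deduced in \cite[\S2.2]{DGP} that a subsheaf of $T_Y$ of rank $j$ has slope at most $1+\gamma(\frac mj-1)$ times the slope of $T_Y$. The deduction does not use that $\gamma$ is small. Apply it to the kernel of $T_Y\to\mathcal G$.
\end{proof}

The corresponding bound for the canonical extension of $T_Y$ is in \cite{HI}.

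We use Abban--Zhuang theory only on surfaces. If $G$ is the exceptional curve of a plt blow-up of a point $p$ of a klt surface pair $(Y,\Delta)$, with different $\Delta_G$, then by \cite[Theorem~3.2]{AZ} the threshold over divisors whose centre contains $p$ satisfies
\begin{equation}\label{eq:AZ}
\delta_p(Y,\Delta;L)\geq\min\Big\{\frac{A_{Y,\Delta}(G)}{S(L;G)},\ \inf_{q\in G}\frac{1-\ord_q\Delta_G}{S(W^G_{\bullet,\bullet};q)}\Big\}.
\end{equation}

Finally, let $Y$ be $\PP^n$ or a normal quadric in $\PP^n$, with hyperplane class $H$ and $-K_Y=\iota H$. A \textbf{homogeneous valuation} on the homogeneous coordinate ring of $Y$ is given on forms by $w(h)=w'(h)+\kappa\deg h$, where $w'$ is a divisorial or trivial valuation on $Y$ and $\kappa\in\QQ$. We put
\[
A(w)=A_Y(w')+\iota\kappa,\qquad S(w)=S(H;w')+\kappa .
\]
For $\kappa\geq0$, the number $A(w)$ is the log discrepancy of $w$ on the affine cone. A $\beta$-invariant of $w$ means that of $w'$. Valuations on $Y$ are regarded as homogeneous valuations with $\kappa=0$.

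\section{K-stability of the blow-up in every dimension}\label{s:main}

Let $n\geq3$ and $R=\CC[x_0,\dots,x_n]$. Let $f\in R_2$ and $g\in R_3$ be coprime, and put
\[
I=(f,g),\qquad \oR=R/(f),\qquad Q=(f=0),\qquad Z=(f=g=0).
\]
Let $\pi\colon X\to\PP^n$ be the blow-up of $Z$, with exceptional divisor $E$. Let $H$ be the pull-back of a hyperplane and $L=3H-E$. Then $X$ is the strict transform of the cubic $(x_{n+1}f=g)$ in the blow-up $\Pi$ of $\PP^{n+1}$ at $[0:\dots:0:1]$. The classes $H$ and $L$ extend to the generators of the nef cone of $\Pi$, and $X\in|L+2H|$. Thus
\[
-K_X=(n+1)H-E=L+(n-2)H
\]
is ample. If $X$ is normal, then $A_X(v)=A(v)-v(E)$, where $A(v)=A_{\PP^n}(v)$ and $v(E)=\min\{v(f),v(g)\}$.

If $Q$ is normal, then $X$ is a Fano variety. Indeed, $X$ has at most one singular point over each point of $Z\setminus\operatorname{Sing}Q$, so it is a hypersurface in $\Pi$ that is regular in codimension one. It is klt because $(\PP^n,Q)$ is plt.

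\subsection{The constants and the GIT problem}\label{ss:git}
Write $u_+=\max\{u,0\}$. On $[0,\frac{n+1}2]$ consider the function $d(u)=n+1-2u-3(1-u)_+$ and the probability measure
\[
d\nu=\frac{2n\,d(u)^{n-1}}{3(n-1)^n-2(n-2)^n}\,du .
\]
Let $a$, $b$ and $\ell=n+1-2a-3b$ be the $\nu$-means of $u$, $(1-u)_+$ and $d(u)$. Integration gives
\[
b=\frac{2(n-1-(2n-1)r)}{(n+1)(3-2r)},\qquad
\sigma:=2a-1=\frac{6(1+(n-1)r)}{(n+1)(3-2r)} .
\]
Put $\eps=b/\sigma$, $\rho=n-1-3\eps$ and $t=t_n$. Then
\begin{equation}\label{eq:const}
\rho=\frac{n^2r}{1+(n-1)r},\qquad \ell=\sigma\rho+(1-\sigma)n,\qquad \frac\eps t=1-\frac\rho{2n}.
\end{equation}

\begin{lemma}\label{lem:num}
For $n\geq4$ we have $0<\sigma<1$ and $\frac2{3n}<t<\frac12$. Moreover $\rho>n-2$ if $n\geq5$, and $\rho=\frac{256}{129}>1.982$ if $n=4$.
\end{lemma}

\begin{proof}
With $x=\frac1{n-1}$ we have $\log r=-1-\sum_{j\geq1}(\frac1j+\frac1{j+1})x^j$. Comparing coefficients gives $1-\frac32x\leq er\leq1-x$. Since $\frac83<e<\frac{11}4$, we obtain
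\[
\frac{4n-10}{11(n-1)}<r<\frac{3(n-2)}{8(n-1)}<\frac{3(n-1)}{4(2n-1)} .
\]
The last bound on $r$ is equivalent to $\sigma<1$. Together with $r<\frac38$ it gives $t>\frac{4(n-1)}{3(3n+10)}>\frac2{3n}$. The inequality $t<\frac12$ is equivalent to $r>\frac{4n-10}{11n-10}$, which holds. The inequality $\rho>n-2$ is equivalent to $r>\frac{n-2}{3n-2}$. This follows from the lower bound if $n\geq6$, and from $r=\frac{243}{1024}$ if $n=5$. For $n=4$ we have $r=\frac{16}{81}$.
\end{proof}

Let $\mathbf P\to\PP(R_2)$ be the projective bundle with fibre $\PP(R_3/fR_1)$ over $[f]$. Let $\eta$ be the pull-back of the hyperplane class of $\PP(R_2)$ and $\xi=\mathcal O_{\mathbf P}(1)$. The class $\eta+t\xi$ is ample for $0<t<\frac12$ by \cite{Ben14}. \textbf{GIT stability of slope $t$} refers to this class and the group $\mathrm{SL}_{n+1}$.

A \textbf{monomial valuation} $\lambda$ on $R$ is given by a basis of $R_1$ and rational weights $\lambda_0,\dots,\lambda_n$. We call it trivial if all weights are equal. We put $|\lambda|=\sum\lambda_i$, so that $A(\lambda)=(n+1)S(\lambda)=|\lambda|$. The number
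\[
\mu(\lambda)=\frac{2+3t}{n+1}|\lambda|-\lambda(f)-t\max_{l\in R_1}\lambda(g+lf)
\]
does not change when a constant is added to all weights. For integral weights with $|\lambda|=0$ it is the Hilbert--Mumford weight. So $Z$ is semistable (stable) if and only if $\mu(\lambda)\geq0$ (respectively $>0$) for all non-trivial $\lambda$.

\begin{lemma}\label{lem:git}
Let $n\geq4$. At a semistable point of $\mathbf P$ the quadric is normal, so the point defines a complete intersection. Every smooth $Z$ is stable.
\end{lemma}

\begin{proof}
If $f\in\CC[x_0,x_1]$, the weights $(n-1,n-1,-2,\dots,-2)$ give $\mu\leq2-2n+6t<0$. This proves the first claim.

Let $Z$ be smooth, let $\lambda$ be non-trivial with $|\lambda|=0$, and choose $g$ with $\lambda(g)$ maximal. Let $f_0,g_0$ be the initial forms. If an $\mathrm{SL}_{n+1}$-invariant polynomial $\Phi$ on $R_2\oplus R_3$ of bidegree $(p,q)$ does not vanish at $(f,g)$, then $p\lambda(f)+q\lambda(g)\leq0$. Equality forces $\Phi(f_0,g_0)\neq0$.

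First take the discriminant. It has $p=3(2^{n+1}-n-2)$ and $q=2((n-1)2^n+1)$ by \cite{Ben12}, so $q/p>\frac12>t$. Here the inequality is strict, since a smooth $(2,3)$ complete intersection has finite stabilizer \cite{Ben13}.

Next, $\operatorname{Sing}Q$ is disjoint from $Z$, so $Q$ is smooth or has one singular point $o$, with $g(o)\neq0$. If $Q$ is smooth take $\Phi=\det f$. Otherwise let $\Phi$ be the contraction of $g\otimes g$ with three copies of the adjugate matrix of $f$. It has bidegree $(3n,2)$, and its value is a non-zero multiple of $g(o)^2$. In both cases $q/p<t$. A positive combination of the two inequalities gives $\lambda(f)+t\lambda(g)<0$.
\end{proof}

\subsection{Estimate of \texorpdfstring{$\beta_X$}{beta} by restriction to the quadric}\label{ss:key}
Assume that $X$ is a Fano variety, and let $v$ be a divisorial valuation with integer values. It induces a filtration of $\oR$ by
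\[
\chi(h)=\max\{v(h'):h'\in R_d,\ h'\equiv h\bmod f\}\qquad(h\in\oR_d).
\]
Let $S(\chi)$ be the limit of the mean jumping number of $\chi/d$ on $\oR_d$. We use this only when $Q$ is integral or $v$ is monomial, and in both cases the limit exists.

The total weight of a filtered vector space is the sum of the total weights of a subspace and of the quotient. Applying this to $fR_{d-2}\subset R_d$ and summing over $d$ gives $(n+1)S(v)=\frac12v(f)+nS(\chi)$. As $\PP^n$ is K-semistable,
\begin{equation}\label{eq:Pn}
\beta_{\PP^n}(v)=A(v)-\tfrac12v(f)-nS(\chi)\geq0,
\end{equation}
with equality for monomial $v$.

For $p\gg0$ we have $H^0(X,-pK_X)=(I^p)_{(n+1)p}$, and the mean weight of $v/p$ on this space of polynomials tends to $S_X(v)+v(E)$. Filter the space by divisibility by $f^i$. Put $j=(p-i)_+$ and $d=(n+1)p-2i-3j$. Since $f,g$ is a regular sequence, the $i$-th step is $f^i(I^j)_{d+3j}$, and the $i$-th quotient is $g^j\oR_d\simeq\oR_d$. The weight induced on $h\in\oR_d$ is $iv(f)+\chi_j(h)$, where
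\[
\chi_j(h)=\max\{v(h'):h'\in(I^j)_{d+3j},\ h'\equiv g^jh\bmod f\}.
\]
Clearly
\begin{equation}\label{eq:chij}
j\chi(g)+\chi(h)\leq\chi_j(h)\leq\chi(g^jh).
\end{equation}
As $p\to\infty$, the distribution of $u=i/p$, weighted by the dimensions of the quotients, tends to $\nu$. Moreover $j/p=(1-u)_+$ and $d/p=d(u)$. So bounds on $\chi_j$ can be integrated against $\nu$ to give bounds on $S_X(v)$. The left side of \eqref{eq:chij} gives
\begin{equation}\label{eq:lower}
S_X(v)+v(E)\geq a\,v(f)+b\,\chi(g)+\ell\,S(\chi).
\end{equation}
For a monomial valuation, \eqref{eq:const} and \eqref{eq:Pn} turn this into
\begin{equation}\label{eq:KtoGIT}
\beta_X(\lambda)\leq\frac bt\,\mu(\lambda).
\end{equation}

For a bound in the other direction we decompose $\chi$ into valuations, as in \cite{BHJ}. The point of the next lemma is that the bound on log discrepancies holds for \emph{all} of them.

\begin{lemma}\label{lem:rees}
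Assume that $Q$ is normal and that $v$ is an lc place of a $\QQ$-complement of $X$. Then there are finitely many homogeneous valuations $w_i$ on $\oR$ and a constant $C$ such that
\[
\chi\leq\min_iw_i\leq\chi+C,\qquad A(w_i)\leq A(v)-v(f)\quad\text{for all }i.
\]
\end{lemma}

\begin{proof}
The complement pushes forward to a $\QQ$-complement of $\PP^n$ with lc place $v$. Hence the Rees algebra
\[
\mathcal R=\bigoplus_{k\in\mathbb Z}\{h\in R:v(h)\geq k\}\,z^{-k}
\]
is finitely generated. The variety $\mathcal Y=\Spec\mathcal R$ is normal. Its fibre $(z=0)$ is integral, and the order along it is the Gauss extension $\sum h_kz^k\mapsto\min_k(v(h_k)+k)$. This valuation has log discrepancy $A(v)+1$ on $\mathbb A^{n+1}\times\mathbb A^1$. So
\[
\Omega=z^{-A(v)}dx_0\wedge\dots\wedge dx_n\wedge dz
\]
generates the canonical sheaf of $\mathcal Y$.

Put $F=z^{-v(f)}f$. As $v$ is a valuation, $\mathcal R/(F)$ is the Rees algebra of $\chi$, a subring of $\oR[z^{\pm1}]$. Let $\mathcal Q=(F=0)$, and let $\mathcal Q'\to\mathcal Q$ be the normalization, which is an isomorphism where $z\neq0$. Write $\operatorname{div}z=\sum m_iP_i$ on $\mathcal Q'$. Each $P_i$ is invariant under the two-dimensional torus defined by the gradings. So $m_i^{-1}\ord_{P_i}$ is the Gauss extension of a homogeneous valuation $w_i$ on $\oR$; see \cite[\S4]{BHJ}.

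An element $hz^{-k}$ is regular on $\mathcal Q'$ if and only if $\min_iw_i(h)\geq k$. Since normalization is finite, a fixed power of $z$ multiplies $\mathcal O(\mathcal Q')$ into $\mathcal O(\mathcal Q)$. This proves the first assertion.

Let $\Omega_Q$ be the generator of the canonical module of $\oR$. The residue of $\Omega/F$ is $z^{v(f)-A(v)}\Omega_Q\wedge dz$. Its divisor on $\mathcal Q'$ is minus the different, and the different is effective \cite[Proposition~4.5]{Kol}. Taking the order along $P_i$, we get
\[
m_i\big(A(w_i)+1\big)-1-m_i\big(A(v)-v(f)\big)\leq0 .
\]
Since $m_i\geq1$, the second assertion follows.
\end{proof}

For a homogeneous valuation $w$ on $\oR$ put $\beta_{Q,\eps Z}(w)=A(w)-\eps w(g)-\rho S(w)$. When $(Q,\eps Z)$ is klt, this is its $\beta$-invariant.

\begin{proposition}\label{prop:key}
In the setting of Lemma~\ref{lem:rees}, let $w$ be one of the $w_i$ for which $w_i(g)$ is largest. Then
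\[
\beta_X(v)\geq\sigma\,\beta_{Q,\eps Z}(w)+(1-\sigma)\,\beta_{\PP^n}(v).
\]
Equality implies $A(w)=A(v)-v(f)$ and $S(w)=S(\chi)$.
\end{proposition}

\begin{proof}
By the choice of $w$,
\begin{equation}\label{eq:global}
\chi_j(h)\leq\chi(g^jh)\leq\min_i\big(jw_i(g)+w_i(h)\big)\leq jw(g)+\chi(h)+C .
\end{equation}
Hence $S_X(v)+v(E)\leq a\,v(f)+b\,w(g)+\ell\,S(\chi)$. Using $a=\frac{1+\sigma}2$ and \eqref{eq:const}, we get
\[
\beta_X(v)\geq\sigma\big[A(v)-v(f)-\eps w(g)-\rho S(\chi)\big]+(1-\sigma)\big[A(v)-\tfrac12v(f)-nS(\chi)\big].
\]
The second bracket is $\beta_{\PP^n}(v)$. In the first, use $A(v)-v(f)\geq A(w)$ and $S(\chi)\leq S(w)$.
\end{proof}

Suppose that the initial form of $f$ for a monomial valuation $\lambda$ is irreducible. Then the filtration induced by $\lambda$ on $\oR$ is a valuation $w$, which we call \textbf{linear}. In the construction of Lemma~\ref{lem:rees} for $\lambda$, the variety $\mathcal Y$ is an affine space and $\mathcal Q$ is normal with integral central fibre, so the different vanishes. With \eqref{eq:Pn} and \eqref{eq:const} we obtain
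\begin{equation}\label{eq:linear}
A(w)=|\lambda|-\lambda(f),\qquad nS(w)=|\lambda|-\tfrac12\lambda(f),\qquad \beta_{Q,\eps Z}(w)=\frac\eps t\,\mu(\lambda).
\end{equation}

\subsection{Degenerations of quadrics}
Put $\theta_3=1.982$ and $\theta_m=m-1$ for $m\geq4$. By Lemma~\ref{lem:num}, $\rho>\theta_{n-1}$ for $n\geq4$. In the next proof, Step~2 and the case $m\geq5$ of Step~3 run parallel to \cite[\S\S2.2--2.3]{LX}.

\begin{proposition}\label{prop:gap}
Let $Y$ be a Fano variety of dimension $m\geq3$ with a Weil divisor $H$ such that $-K_Y\sim mH$, $H^m=2$ and $h^0(H)\geq m+2$. If $\delta(Y;H)>\theta_m$, then $Y$ is a quadric in $\PP^{m+1}$ and $H$ is its hyperplane class.
\end{proposition}

\begin{proof}
Fix $\theta$ with $\theta_m<\theta<\min\{m,\delta(Y;H)\}$. Let $W$ be the image of $Y$ under $|H|$ and let $k=\dim W$. Choose resolutions $\tW\to W$ and $\tY\to Y$ such that $\tY\to\tW$ is a morphism. Let $P$ be the pull-back of $H$, and write $M$ for the pull-backs of $\mathcal O_W(1)$. Then $P\sim_\QQ M+B$, where $B\geq0$ is the fixed part of the pull-back of $|H|$. For a divisor $D$ on $\tY$ put $\deg D=D\cdot P^{m-1}/P^m$, so that $\deg M\leq1$.

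Let $q\colon\tY\to T$ be a surjection onto a smooth projective variety. Theorem~\ref{thm:slope}, applied to the image of the differential of $q$, gives
\begin{equation}\label{eq:slope}
\deg(-q^*K_T)\geq\frac\theta m\dim T .
\end{equation}

\emph{Step 1: the case $k=m$.} We have $2=P^m\geq P^{m-1}M\geq M^m\geq\deg W\geq2$. So $W$ is an irreducible, hence normal, quadric and $\tY\to W$ is birational. By the equality case of the Khovanskii--Teissier inequalities \cite[Theorem~D]{BFJ}, we get $P\equiv M$, so $B=0$. Thus $(Y,H)$ and $(W,\mathcal O(1))$ have the same section ring, as required. From now on we assume $k<m$ and seek a contradiction.

\emph{Step 2: $W$ has minimal degree.} If $K_{\tW}+(k-1)M$ had a section, then \eqref{eq:slope} would give $\theta\leq m\frac{k-1}k\leq\frac{m(m-2)}{m-1}<\theta_m$. So it has none.

Let $C\subset\tW$ be the intersection of $k-1$ general members of $|M|$. The variety $\tW$ has irregularity zero, as it is dominated by $Y$. By Kawamata--Viehweg vanishing, applied to one hyperplane section at a time, the maps
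\[
H^0(K_{\tW}+(k-1)M)\to H^0(K_C),\qquad H^0(\tW,M)\to H^0(C,M)
\]
are onto. So $C\simeq\PP^1$ and $h^0(H)\geq h^0(\tW,M)\geq k+\deg W$. Thus $W$ has minimal degree, and $\deg W=h^0(H)-k\geq3$. By \cite{EH}, it is a rational normal scroll $S(a_1,\dots,a_k)$ with $a_i\geq0$, the Veronese surface, or a cone over the latter.

A hyperplane section of the scroll contains a general ruling with multiplicity $\max a_i$. In the Veronese cases a hyperplane section contains a moving divisor with multiplicity two. On the other hand, if a member of $|H|$ has a component of multiplicity $j$, then $j\theta<m+1$ by \eqref{eq:ST}. So $j=1$ if $m\geq4$, and $j\leq2$ if $m=3$. We are left with two cases:
\begin{itemize}
\item $m\geq4$, and $W$ is a Segre variety $\PP^1\times\PP^s$ with $s\geq2$, or a cone over it;
\item $m=3$, and $W$ is a smooth surface.
\end{itemize}

\emph{Step 3: the case $m\geq4$.} After further blow-ups we have surjections $\tY\to\PP^1$ and $\tY\to\PP^2$. The pull-backs $U$ and $N$ of the hyperplane classes are such that $M-U-N$ is effective. Let $D$ be a component of a general fibre of $\tY\to\PP^1$, so that $A_Y(D)=1$. Put $x=\deg N$ and $y=N^2P^{m-2}/P^m$. For $0\leq u\leq1$ we have $\vol(P-uD)\geq((1-u)P+uN)^m$. Hence
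\begin{equation}\label{eq:ruling}
\frac1\theta>S(H;D)\geq\frac1{P^m}\int_0^1\vol(P-uD)\,du\geq\frac{1+x+y}{m+1}.
\end{equation}
By \eqref{eq:slope}, $x>\frac{2(m-1)}{3m}$. For $m\geq5$ this contradicts \eqref{eq:ruling}, because $(m-1)^2\geq3m$.

For $m=4$, let $\Gamma$ be a component of a general fibre of $\tY\to\PP^2$, and let $F$ be the exceptional divisor of its blow-up. Then $A_Y(F)=2$. The normal bundle of $\Gamma$ is trivial, so counting the conditions for vanishing along $\Gamma$ gives
\[
\vol(P-uF)\geq P^4-6u^2P^2\cdot\Gamma\geq(1-6yu^2)P^4 .
\]
Therefore $\frac23>S(H;F)\geq\frac2{3\sqrt{6y}}$, that is, $y>\frac16$. As $x>\frac12$ and $\theta>3$, this again contradicts \eqref{eq:ruling}.

\emph{Step 4: the case $m=3$.} Take $\tW=W$, and take $\tY\to Y$ to be an isomorphism over $Y^\circ=Y_{\rm reg}\setminus\operatorname{Bs}|H|$. Let $G=\bigoplus_dH^0(Y,dH)$. Its canonical module is generated by a $4$-form $\Omega$ of degree $3$.

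Riemann--Roch gives $h^0(K_W+2M)=\deg W-1>0$. A non-zero section defines a $3$-form of degree $2$ on the affine cone over $W$, regular on the blow-up of the vertex. Its pull-back $\omega$ to $\Spec G$ is therefore regular in codimension one. So $h\mapsto(dh\wedge\omega)/\Omega$ is a non-zero derivation of $G$ that kills $G_1$. It has degree $-1$, so it is locally nilpotent and defines a $\mathbb G_a$-action.

A general orbit avoids the singular locus and the common zeros of $G_1$, since both are invariant. It therefore gives a non-constant map $\mathbb A^1\to\Gamma\cap Y^\circ$, where $\Gamma$ is a component of a general fibre of $\tY\to W$. So $\Gamma\simeq\PP^1$, and $\Gamma$ has at most one point outside $Y^\circ$.

Put $\tau=P\cdot\Gamma=B\cdot\Gamma>0$. Then $\Gamma$ meets exactly one prime divisor $F\subset\tY\setminus Y^\circ$, and $F\cdot\Gamma=1$ by generic smoothness. Hence $\ord_FB=\tau$, and $K_{\tY}\cdot\Gamma=-2$ gives $A_Y(F)=3\tau-1$. Also
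\[
2\geq P^2M\geq PM^2\geq\tau\deg W\geq3\tau .
\]
It follows that
\[
S(H;F)\geq\frac\tau2\int_0^1\big((1-u)P+uM\big)^3du\geq\frac{\tau(1+3\tau)}4,
\qquad\text{so}\qquad\theta<\frac{4(3\tau-1)}{\tau(1+3\tau)} .
\]
The last function is increasing on $(0,\frac23]$ and is smaller than $1.982$ at $\tau=0.65$. So $\tau>0.65$, and then $\deg W=3$.

Thus $W=S(1,2)$ is the blow-up of $\PP^2$ at a point. Define $U,N,D,x,y$ as in Step~3, using $W\to\PP^1$ and $W\to\PP^2$. Then $y\geq\tau/2>0.325$, and $x\geq\sqrt y>0.57$ by the Hodge index theorem. Since $M-2U$ is effective, the interval $1\leq u\leq2$ contributes at least $\int_1^2(1-\frac u2)^3du=\frac1{32}$ to $S(H;D)$. Hence
\[
S(H;D)>\frac{1+0.57+0.325}4+\frac1{32}=0.505>\frac1{1.982}>\frac1\theta,
\]
a contradiction.
\end{proof}

\subsection{K-stability of the pair \texorpdfstring{$(Q,\eps Z)$}{(Q,eZ)}}

\begin{lemma}\label{lem:linear}
Let $n\geq4$ and let $Q$ be normal. Suppose that $w$ induces a special test configuration of $Q$ whose central fibre $Y$ satisfies $(n-1)\delta(Y)>\theta_{n-1}$. Then $w$ is linear.
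\end{lemma}

\begin{proof}
The closure of a hyperplane section in the test configuration restricts to a Weil divisor $H$ on $Y$ with $-K_Y\sim(n-1)H$ and $H^{n-1}=2$. Restriction of sections embeds $\gr_w\oR$ into $\bigoplus_dH^0(Y,dH)$, so $h^0(H)\geq n+1$. By Proposition~\ref{prop:gap}, the larger ring is the coordinate ring of a quadric in $\PP^n$. It is generated in degree one, where the two rings agree. So they are equal.

Let $\lambda$ be the monomial valuation that agrees with $w$ on $R_1$. Then $\gr_\lambda R\to\gr_w\oR$ is onto, so $w$ is the filtration induced by $\lambda$. The initial form of $f$ generates the kernel and is therefore irreducible.
\end{proof}

\begin{proposition}\label{prop:pair}
Let $n\geq4$ and let $Z$ be semistable. Then $(Q,\eps Z)$ is a K-semistable log Fano pair, and every homogeneous valuation $w$ with $\beta_{Q,\eps Z}(w)=0$ is linear.
\end{proposition}

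\begin{proof}
The quadric $Q$ is normal by Lemma~\ref{lem:git}. For $0\leq s\leq\eps$ put
\[
\phi(s)=\inf_w\frac{A(w)-s\,w(Z)}{S(w)},
\]
where $w$ runs over the divisorial valuations on $Q$. By \eqref{eq:ST}, $\phi$ is Lipschitz. By \eqref{eq:linear}, the ratio is at least $\rho$ for linear $w$. We must show that $\phi(\eps)\geq\rho$.

We first check that $\phi(0)\geq\rho$. This is clear if $\delta(Q)\geq1$. Otherwise $Q$ is singular, and by \cite[Theorem~1.2]{Zhu} the infimum may be taken over $\operatorname{Aut}(Q)$-invariant divisors. On the blow-up of $\operatorname{Sing}Q$ this group has two orbits, the exceptional divisor and its complement. So the exceptional divisor is the only invariant divisor over $Q$, and it is linear.

Suppose that $\phi(\eps)<\rho$. Then there is a rational $s\in(0,\eps]$ with $\theta_{n-1}<\phi(s)<\rho$. The pair $(Q,sZ)$ is log Fano, and $\delta(Q,sZ)=\phi(s)/(n-1-3s)<1$. By Theorem~\ref{thm:opt}, some $w$ computes $\phi(s)$ and degenerates the pair to a pair $(Y,sZ_0)$ with the same threshold. Dropping the boundary gives $(n-1)\delta(Y)\geq\phi(s)$. So $w$ is linear by Lemma~\ref{lem:linear}, which contradicts $\phi(s)<\rho$.

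Finally, let $\beta_{Q,\eps Z}(w)=0$. If $w$ is a multiple of the degree, it is linear. Otherwise its underlying valuation computes $\delta(Q,\eps Z)=1$, and Theorem~\ref{thm:opt} and Lemma~\ref{lem:linear} apply in the same way.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{theorem}\label{thm:moduli}
Let $n\geq4$. Then $X$ is a K-semistable (K-polystable, K-stable) Fano variety if and only if $Z$ is GIT semistable (polystable, stable) of slope $t_n$. Blowing up identifies $[\mathbf P^{\rm ss}/\mathrm{PGL}_{n+1}]$ with a connected component of the K-moduli stack, and the GIT quotient with a connected component of the K-moduli space.
\end{theorem}

\begin{proof}
If $X$ is K-semistable (K-stable), then $Z$ is semistable (stable) by \eqref{eq:KtoGIT}.

Conversely, let $Z$ be semistable, so that $Q$ is normal and $X$ is Fano. Suppose that $\delta(X)\leq1$, and let $v$ be any divisorial valuation computing it. By Theorem~\ref{thm:opt}, Proposition~\ref{prop:key} applies to $v$. Since $0<\sigma<1$, Proposition~\ref{prop:pair} and \eqref{eq:Pn} give $\beta_X(v)\geq0$. So $X$ is K-semistable and $\beta_X(v)=0$. In particular, equality holds in Proposition~\ref{prop:key}, with $\beta_{\PP^n}(v)=\beta_{Q,\eps Z}(w)=0$.

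As $\PP^n$ is K-polystable, $v$ is monomial. By Proposition~\ref{prop:pair}, $w$ is induced by a monomial valuation $\lambda$. From \eqref{eq:linear}, the equality conditions and \eqref{eq:Pn} we get
\[
|\lambda|=2nS(w)-A(w)=2nS(\chi)-A(v)+v(f)=A(v)=|v| .
\]
On $R_1$ we have $\lambda=w\geq\chi=v$. Hence $\lambda=v$, and $\mu(v)=0$ by \eqref{eq:linear}. So $Z$ is not stable. This proves the statements on semistability and stability.

Next we compare isomorphisms. The Lefschetz theorem for the ample divisor $X\subset\Pi$ gives $\operatorname{Pic}X=\mathbb ZH\oplus\mathbb ZL$. The classes $H$ and $L$ span the nef cone, and $H^n=1\neq3=L^n$. So an isomorphism between two of our Fano varieties preserves $H$, $L$ and $E$. It therefore comes from a unique projective equivalence of the blown-up subschemes.

If $\mu(\lambda)=0$, the limit $Z_0$ of $Z$ under $\lambda$ is semistable. Blowing up the family gives a special test configuration of $X$ with valuation $\lambda$ and central fibre $\Bl_{Z_0}\PP^n$, and $\beta_X(\lambda)=0$ by \eqref{eq:KtoGIT}. We have shown that all special test configurations with $\beta_X=0$ arise in this way. This proves the statement on polystability. It also shows that the K-polystable degeneration of $X$ is again such a blow-up.

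The morphism from $[\mathbf P^{\rm ss}/\mathrm{PGL}_{n+1}]$ to the K-moduli stack is thus injective on isomorphism classes and bijective on stabilizers. It is also smooth. Indeed, $\mathcal O_X$, $H$, $L$ and $L-H$ have no higher cohomology, by Kawamata--Viehweg vanishing. So these line bundles and their sections lift along any infinitesimal deformation of $X$. Hence the embedding in $\Pi$ as a member of $|L+2H|$ lifts, and with it the pair $(f,g)$.

The morphism is therefore an open immersion. Its image contains the K-polystable degeneration of each of its points, so it is saturated. Thus the GIT quotient is open in the K-moduli space. Being projective and connected, it is a connected component.
\end{proof}

\begin{theorem}\label{thm:smooth}
For every $n\geq3$, the blow-up of $\PP^n$ along a smooth $(2,3)$ complete intersection is K-stable.
\end{theorem}

\begin{proof}
For $n\geq4$ combine Lemma~\ref{lem:git} and Theorem~\ref{thm:moduli}. The case $n=3$ is \cite{DGV}, and it also follows from Theorem~\ref{thm:delta} below.
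\end{proof}

\section{The stability threshold of the family 2.15}\label{s:delta}

Let $n=3$ and let $Z$ be smooth. Let $\tQ\simeq Q$ be the strict transform of $Q$ in $X$. A ruling of $Q$ defines a triple cover $Z\to\PP^1$, which must ramify. So the highest order of contact $c$ is $2$ or $3$. In the notation of Section~\ref{ss:git},
\[
d(u)=\min\{1+u,4-2u\},\qquad44\,d\nu=12\,d(u)^2du,\qquad44\,(a,b,\ell)=(37,11,69).
\]
Theorem~\ref{thm:B} says that $\delta(X)=44/\Lambda$, where
\begin{equation}\label{eq:Lambda}
\Lambda=\frac{77c+143}{2(c+2)}\ \text{ if $Q$ is smooth},\qquad
\Lambda=\max\Big\{40,\frac{87c+23}{2c+1}\Big\}\ \text{ if $Q$ is a cone}.
\end{equation}
The four values of $\Lambda$ are $\frac{297}8$, $\frac{187}5$, $40$ and $\frac{284}7$. They lie between $37$ and $41$.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
We have $\delta(X)\leq44/\Lambda$.
\end{proposition}

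\begin{proof}
For a monomial valuation $v$ with smallest weight $0$ we have $A_X(v)=|v|-v(E)$, and \eqref{eq:lower} gives
\[
44S_X(v)\geq23|v|+\tfrac{51}2v(f)+11v(g)-44v(E).
\]
Choose coordinates such that the line $(x_2=x_3=0)$ has contact $c$ with $Z$ at $[1:0:0:0]$, and such that $f=x_0x_3-x_1x_2$ or $f=x_0x_3-x_2^2$. The claim follows from this table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
Q&\text{weights}&v(f)&v(g)=v(E)&A_X(v)&44S_X(v)\geq\\ \hline
\text{smooth}&(0,1,c,c+1)&c+1&c&c+2&(77c+143)/2\\
\text{cone}&(0,0,1,2)&2&0&3&120\\
\text{cone}&(0,1,c,2c)&2c&c&2c+1&87c+23
\end{array}
\]
\end{proof}

In particular $\delta(X)<\frac43$. By Theorem~\ref{thm:opt} we may fix, for the rest of the paper, a divisorial valuation $v$ that computes $\delta(X)$. It is an lc place of a $\QQ$-complement.

\subsection{Estimates on the quadric}

\begin{lemma}\label{lem:surface}
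Let $x,y,z>0$ satisfy $x+\frac y3\leq z$. If $Q$ is smooth, assume that $cx+\frac{c+1}2y\leq(c+1)z$. If $Q$ is a cone, assume that $\frac23y\leq z$ and $cx+\frac{2c+1}3y\leq(c+1)z$. Then every divisorial valuation $w$ on $Q$ satisfies
\[
x\,w(Z)+y\,S(w)\leq z\,A(w).
\]
\end{lemma}

\begin{proof}
The polarized surface $(Q,H)$ is toric. Its polygon is the unit square, or the triangle with vertices $(0,0)$, $(1,0)$, $(0,2)$. The barycentres are $(\frac12,\frac12)$ and $(\frac13,\frac23)$. So $\delta(Q;H)$ equals $2$ or $\frac32$ by \cite[\S7]{BJ}, and in both cases $\delta(Q;H)\geq y/z$. This settles the case $w(Z)=0$.

It remains to show that $\delta_p(Q,\frac xzZ;H)\geq y/z$ for $p\in Z$. Let $j\leq c$ be the highest order of contact at $p$ of $Z$ with a line of $Q$. We can choose toric coordinates $\xi_1,\xi_2$ at $p$ such that this line is $(\xi_2=0)$ and, for the weights $(1,j)$, the equation of $Z$ has initial form $\xi_2-\xi_1^j$. Let $G$ be the exceptional curve of this weighted blow-up. Then $A_Q(G)=j+1$ and $\ord_GZ=j$, and $S(H;G)$ equals $\frac{j+1}2$ or $\frac{2j+1}3$. The inequality $jx+yS(H;G)\leq(j+1)z$ is linear in $j$ and holds for $j=0$ and $j=c$. So the first term in \eqref{eq:AZ} is at least $y/z$.

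The strict transform of $Z$ meets $G$ transversally at one point, which is not torus-fixed. At each of the two fixed points, the ratio in \eqref{eq:AZ} equals $1/S(H;C)$ for the corresponding coordinate curve $C$. This is at least $\delta(Q;H)$.

At any other point $q$ we have $S(W^G_{\bullet,\bullet};q)=\frac12\int l(u)^2du$, where $l(u)$ is the lattice length of the slice of the polygon of weight $u$. For $j=1$ we have $l(u)=\min\{u,2-u\}$, and the value is $\frac13$. For $j\geq2$ it is at most $\frac14$, since $l\leq\frac1j$ and $\int l=1$. So the ratio at $q$ is at least $3(1-\frac xz)\geq y/z$.
\end{proof}

\begin{lemma}\label{lem:adj}
Let $(Y,T)$ be $(X,\tQ)$ or $(\PP^3,Q)$, and suppose that the centre of $v$ on $Y$ meets $T$. Then there is a divisorial or trivial valuation $w$ on $T$ with $A_T(w)\leq A_Y(v)-v(T)$ and $w(h|_T)\geq v(h)$ for all sections $h$ of line bundles on $Y$.
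\end{lemma}

\begin{proof}
If $v$ is a multiple of $\ord_T$, take $w$ trivial. Otherwise choose $j$ such that the valuation ideals of $v$ satisfy $\mathfrak a_{ij}=\mathfrak a_j^i$ for all $i$. Put $\gamma=(A_Y(v)-v(T))/j$. The pair $(Y,T+\mathfrak a_j^\gamma)$ is not plt near $T$. By inversion of adjunction, $(T,(\mathfrak a_j|_T)^\gamma)$ is not klt. Take a non-klt place $w$, scaled so that $w(\mathfrak a_j|_T)=j$. Then $A_T(w)\leq\gamma j$. If $v(h)=i$, then $h^j\in\mathfrak a_j^i$, so $w(h|_T)\geq i$.
\end{proof}

Write $q=v(\tQ)$ and $e=v(E)$, so that $v(f)=q+e$. Then \eqref{eq:Pn} reads
\begin{equation}\label{eq:P3}
3S(\chi)\leq A_X(v)+\tfrac12(e-q).
\end{equation}

\subsection{Estimate when the centre meets \texorpdfstring{$\tQ$}{Q}}

\begin{proposition}\label{prop:onQ}
If the centre of $v$ meets $\tQ$, then $44S_X(v)\leq\Lambda A_X(v)$.
\end{proposition}

\begin{proof}
Take $w$ from Lemma~\ref{lem:adj} for $(X,\tQ)$. Then $q+A(w)\leq A_X(v)$ and $e\leq w(Z)$. A form in $I^j$ vanishes to order $j$ along $E$, and $E|_{\tQ}=Z$. So $\chi_j(h)\leq je+w(h)$, and in particular $S(\chi)\leq S(w)$. Use this bound on $\chi_j$ for $u\leq1$, and use $\chi_0=\chi$ for $u\geq1$. Integrating as in Section~\ref{ss:key}, we get
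\[
44S_X(v)\leq37q+4e+45S(w)+24S(\chi).
\]
Split $24=(6\Lambda-222)+(246-6\Lambda)$ into two positive parts. Bound $S(\chi)$ by \eqref{eq:P3} in the first part and by $S(w)$ in the second. This gives
\[
44S_X(v)\leq(74-\Lambda)q+(\Lambda-33)w(Z)+(291-6\Lambda)S(w)+(2\Lambda-74)A_X(v).
\]
Apply Lemma~\ref{lem:surface} with $(x,y,z)=(\Lambda-33,\,291-6\Lambda,\,74-\Lambda)$. We have $x+\frac y3=64-\Lambda<z$. The other hypotheses say exactly that $\Lambda$ is at least each of the numbers in \eqref{eq:Lambda}. Hence
\[
44S_X(v)\leq(74-\Lambda)\big(q+A(w)\big)+(2\Lambda-74)A_X(v)\leq\Lambda A_X(v).\qedhere
\]
\end{proof}

\subsection{Estimate when the centre meets \texorpdfstring{$E$ but not $\tQ$}{E but not Q}}

\begin{proposition}\label{prop:onE}
If the centre of $v$ meets $E$ and is disjoint from $\tQ$, then $44S_X(v)\leq\Lambda A_X(v)$.
\end{proposition}

\begin{proof}
Here $q=0$ and $A_X(v)=A(v)-v(f)$. Lemma~\ref{lem:adj} for $(\PP^3,Q)$ gives $w$ with $A(w)\leq A_X(v)$ and $\chi\leq w$. Thus
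\[
\chi_j(h)\leq jw(Z)+w(h).
\]
Each valuation $w_i=w_i'+\kappa_i\deg$ of Lemma~\ref{lem:rees} has $\kappa_i\geq0$, because $w_i\geq\chi\geq0$. Since $(Q,Z)$ is lc,
\[
w_i(g)\leq A_Q(w_i')+3\kappa_i\leq\tfrac32A(w_i)\leq\tfrac32A_X(v).
\]
So \eqref{eq:global} gives a second bound,
\[
\chi_j(h)\leq\tfrac32jA_X(v)+\chi(h)+C .
\]
Use the first bound for $u\leq\frac45$ and the second for $u\geq\frac45$. We have the exact values
\[
44\int_{4/5}^2(1-u)_+\,d\nu=0.8368,\qquad44\int_{4/5}^2d(u)\,d\nu=40.5072 .
\]
Together with \eqref{eq:P3} they give
\begin{align*}
44S_X(v)&\leq-7e+10.1632\,w(Z)+28.4928\,S(w)+1.2552\,A_X(v)+40.5072\,S(\chi)\\
&\leq10.2\,w(Z)+28.5\,S(w)+14.8\,A_X(v).
\end{align*}
Lemma~\ref{lem:surface} applies to $(x,y)=(10.2,28.5)$, with $z=22$ if $Q$ is smooth and $z=25$ if $Q$ is a cone. So $44S_X(v)/A_X(v)$ is at most $36.8$ or $39.8$ respectively, which is less than $\Lambda$.
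\end{proof}

\subsection{Centres off \texorpdfstring{$E$ and $\tQ$}{E and Q}}

\begin{proposition}\label{prop:off}
The centre of $v$ meets $E\cup\tQ$.
\end{proposition}

\begin{proof}
Otherwise the centre on $\PP^3$ is disjoint from $Q$, so it is a point $p$. Let $B_k$ be a $k$-basis type divisor of $-K_X$ compatible with both $v$ and $\tQ$; see \cite[\S3]{AZ}. Remove $\tQ$ from $B_k$, and let $B_k'$ be the push-forward of the rest to $\PP^3$. As $k\to\infty$, we have $v(B_k')\to S_X(v)$ and $\deg B_k'\to4-2a=\frac{51}{22}$.

For rational $\delta'<\delta(X)$ and $k\gg0$, the pair $(\PP^3,\delta'B_k')$ is klt near $p$, by \cite{BJ}. The log discrepancy of $v$ for this pair is arbitrarily small when $\delta'$ is close to $\delta(X)$ and $k$ is large. Moreover $\frac{51}{22}\delta(X)<\frac{51}{22}\cdot\frac{44}{37}<3$. So we can choose $\delta'$, $k$ and $\gamma>0$ such that $\delta'\deg B_k'+\gamma<3$ and $p$ is an isolated zero of the multiplier ideal $\mathcal J=\mathcal J(\delta'B_k';\mathfrak m_p^\gamma)$.

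Nadel vanishing gives $H^1(\PP^3,\mathcal J(-1))=0$. Hence $H^0(\mathcal O_{\PP^3}(-1))=0$ surjects onto $H^0((\mathcal O/\mathcal J)(-1))\neq0$, which is absurd.
\end{proof}

\begin{theorem}\label{thm:delta}
Every smooth member $X$ of family 2.15 has $\delta(X)=44/\Lambda$, the value listed in Theorem~\ref{thm:B}. In particular $\delta(X)\geq\frac{77}{71}$, and this bound is attained.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. The lower bound follows from Propositions~\ref{prop:onQ}, \ref{prop:onE} and~\ref{prop:off}. The value $\frac{77}{71}$ occurs for $f=x_0x_3-x_2^2$ and $g=x_0^3+x_1^3+x_3^3$, where the ruling makes $Z$ a cyclic triple cover of $\PP^1$.
\end{proof}

\end{document}
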